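# Sharp rates for Sigma-Delta quantization of random Fourier measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of $k$-sparse vectors in $\mathbb C^N$ from $m$ random Fourier samples, quantized by the standard $r$th-order $\Sigma\Delta$ scheme with step $\delta$. For $m\gtrsim k\log^2(2k)\log N$, the worst-case error of the usual convex decoder has order $\delta\,(k\log(eN/k)/m)^{r-1/2}$, and no decoder does better. If a known uniform dither is added, the same quantizer and decoder achieve $\delta\,(k\log(eN/k)/m)^{r+1/2}$ for each fixed signal. This gains a full power of $m$ over the previous bounds, and it is optimal over all dithers and decoders. Up to logarithms, the faster rate holds for all bounded sparse signals simultaneously once $m\gtrsim k^2$.

## 1. Setting and previous results

Let $N\ge2$, $1\le k\le N$ and $r\ge1$. The rows of $A\in\mathbb C^{m\times N}$ are independent copies of a random vector $a=(a_0,\dots,a_{N-1})$ with
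$$a_0=1,\qquad |a_\nu|\le1,\qquad \mathbb E\,a_\nu\overline{a_{\nu'}}=\mathbf 1_{\nu=\nu'}.$$
The main example is a uniformly random row of the unnormalized DFT matrix, which is the model of Wang [1]. Walsh–Hadamard and multidimensional Fourier matrices are also covered.

Let $D$ be the difference matrix, with $1$ on the diagonal and $-1$ on the subdiagonal. Then
$$(D^{-r}y)_t=\sum_{i\le t}\binom{t-i+r-1}{r-1}y_i. \tag{1}$$
Put $\Lambda=\delta(\mathbb Z+\mathrm i\mathbb Z)$ and $\square=[-\delta/2,\delta/2)+\mathrm i[-\delta/2,\delta/2)$.

The standard (greedy) $r$th-order $\Sigma\Delta$ quantizer $q=Q(y)$ chooses $q_1,q_2,\ldots\in\Lambda$ in turn so that the *state* $u=D^{-r}(y-q)$ lies in $\square^m$. Bounded inputs use only finitely many points of $\Lambda$. Since $D^{-r}$ has integer entries,
$$D^{-r}q\ \text{ is the coordinatewise rounding of }D^{-r}y\text{ to }\Lambda,\qquad u\equiv D^{-r}y \pmod{\Lambda^m}. \tag{2}$$

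We observe $q=Q(Ax+\tau)$, where $\tau\in\mathbb C^m$ is a known dither. The decoder is
$$\hat x\in\operatorname{argmin}\{\|z\|_1:\ \|D^{-r}(Az+\tau-q)\|_\infty\le\delta/2\}. \tag{3}$$
Here $\|\cdot\|_\infty$ is the largest absolute value of a real or imaginary part, so $x$ is feasible. For $\tau=0$, these are the quantizer and decoder of [1].

**Previous results.**

- Wang [1] proved, for $r=1$, the uniform error bound $C\delta\,(k^4\log^3(N/\varepsilon)/m)^{1/2}$ with probability $1-\varepsilon$, and remarked that $k^4$ can be lowered to $k^3$.
- Faust, Iwen, Saab and Wang [2] proved the singular-vector estimate needed to extend this to $r\ge2$, with exponent $r-\frac12$.
- The best bound I know for Fourier measurements is that of Huynh and Saab [3], of order $\delta\,(k\log^4N/m)^{r-1/2}$. It requires multiplying the rows by independent random signs. Arian and Yılmaz [4] study other modifications of the scheme.
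- For sub-Gaussian matrices, Saab, Wang and Yılmaz [5] obtain order $\delta\,(k\log(N/k)/m)^{r-1/2}$.

I know of no earlier exponent above $r-\frac12$ for an $r$th-order $\Sigma\Delta$ quantizer fed with independent random measurements. A different family of quantizers, based on beta encoding, achieves exponential decay [3, 6]. This paper concerns $\Sigma\Delta$ of a fixed order.

## 2. New results

Constants $c,C,C_0,\ldots$ are positive and depend only on $r$, unless stated otherwise. Let $\sigma_k(x)$ be the $\ell_1$ distance from $x$ to the $k$-sparse vectors. Fix $0<\varepsilon\le1/2$ and put
$$\ell_0=k\log(eN/k),\qquad \ell=\ell_0+\log(1/\varepsilon).$$
Theorems 1 and 2 assume
$$m\ge C_0\,k\log^2(2k)\log(N/\varepsilon). \tag{4}$$

**Theorem 1 (no dither needed).** With probability at least $1-\varepsilon$, for all $x\in\mathbb C^N$ and all $\tau$, including $\tau=0$,
$$\|\hat x-x\|_2\le C\delta\left(\frac{\ell}{m}\right)^{r-1/2}+\frac{\sigma_k(x)}{\sqrt k}.$$

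**Theorem 2 (dither gains a power of $m$).** Let $\tau_1,\dots,\tau_m$ be independent, uniform on $\omega\square$, and independent of $A$, where $0<\omega\le1$.

(a) Let $\omega=1$. For each fixed $x\in\mathbb C^N$, with probability at least $1-\varepsilon$,
$$\|\hat x-x\|_2\le C\delta\left(\frac{\ell}{m}\right)^{r+1/2}+\frac{\sigma_k(x)}{\sqrt k}.$$

(b) Let $R>0$, suppose $\ell':=\ell+k\log(m(1+R/\delta))\le m$, and put
$$T=\min\left\{\sqrt{1+k\ell/m},\ \sqrt{m/\ell'}\right\}.$$
With probability at least $1-\varepsilon$, all $k$-sparse $x$ with $\|x\|_2\le R$ satisfy
$$\|\hat x-x\|_2\le C_{r,\omega}\,\delta\,\frac{\ell'}{m}\left(\frac{\ell}{m}\right)^{r-1/2}T\log^{5r+3}(2T).$$

The bound in (b) is $O(\delta(\ell'/m)^{r+1/2})$ when $m\ge k\ell$. In the whole range it is $O(\delta(\ell'/m)^r\log^{5r+3}(2m/\ell'))$.

**Theorem 3 (lower bounds).** Let $k\ge2$, $m\ge\ell_0$ and $0<\eta<1$. There is $c=c(r,\eta)>0$ with the following properties.

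(a) With probability at least $1-\eta$, some $k$-sparse $x$ with $\|x\|_2=c\delta(\ell_0/m)^{r-1/2}$ satisfies $Q(Ax)=Q(-Ax)=0$.

(b) There is a distribution on $k$-sparse vectors with $\|x\|_2\le\delta$ such that the following holds. Let $\tau$ be any dither, possibly random and dependent on $A$, and draw $x$ independently of $(A,\tau)$. Then every estimator $\tilde x$ based on $(A,\tau,Q(Ax+\tau))$ satisfies
$$\mathbb P\left(\|\tilde x-x\|_2\ge c\delta(\ell_0/m)^{r+1/2}\right)\ge1-\eta.$$

So for $\varepsilon\ge e^{-\ell_0}$, the rates in Theorems 1 and 2(a) are optimal up to constants, including the logarithm. For $m\ge k\ell$, Theorem 2(b) is optimal up to the factor $\ell'/\ell_0$. Section 6 gives consequences for harmonic frames and one-bit quantization.

**What is not claimed.** There is no noise before quantization, and the dependence on $r$ is not tracked. I do not know whether the factor $T$ is necessary. Condition (4) matches the restricted isometry threshold of Haviv and Regev [7]. Burstein, Iosevich and Krause [8] recently removed one factor $\log k$ from that threshold, and I do not match this.

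**Method and credits.** Earlier proofs use an $\ell_2$ bound on the state, whereas we keep the $\ell_\infty$ constraint. For $h=\hat x-x$, the sequence $D^{-r}Ah$ is an iterated random walk. Over $\lambda\approx m/\ell$ steps it moves by about $\lambda^{r-1/2}\|h\|_2$. Over the same number of steps, a dithered state comes within about $\delta/\lambda$ of each side of $\square$. Comparing the two gives the exponent $r+\frac12$. Vectors $h$ whose energy sits in rare large samples are detected on shorter blocks, which avoids extra logarithms.

The idea that consistent reconstruction beats linear decoding, and the use of cell counting for lower bounds, go back to Thao and Vetterli [9]. See Jacques [10] for dithered memoryless quantization. Blocks of measurements are also used in [3, 6]. We use Maurey's empirical method as in [11, 12], and a decomposition by amplitude as in [7, 13].

## 3. A functional on blocks

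Let $\kappa\in(0,1/4]$. A *block of scale* $d\in\mathbb N$ is a set of $n=(r+2)d$ consecutive times. In this section we number them $0,\dots,n-1$. The *windows* of the block are
$$W_p=\mathbb Z\cap[pd,\,pd+\kappa d],\qquad p=0,\dots,r+1.$$
Each has at least $\kappa d$ elements. For $y\in\mathbb R^n$ define
$$\|y\|_*=\max_t\Big|\sum_{i\le t}y_i\Big|,\qquad
\Phi(y)=d^{1-r}\inf_{P}\ \max_{p,\ \pm}\ \min_{t\in W_p}\ \pm\big((D^{-r}y)_t+P(t)\big),$$
where $P$ ranges over real polynomials of degree at most $r$. Put $L=(r+2)^{r-1}$.

**Lemma 4.** There are $\kappa$, $K\ge1$ and $c$, depending only on $r$, such that the following hold. In (ii) and (iii), the entries of $y$ are independent copies of a variable $Y$ with $\mathbb EY=0$ and $\mathbb EY^2=1$.

(i) $|\Phi(y)-\Phi(y')|\le L\|y-y'\|_*$.

(ii) If $z\ge K\sqrt d$, then $\mathbb P(\Phi(y)\ge cz)\ge c\,d\,\mathbb P(|Y|>z)$.

(iii) If $\mathbb E\,Y^2\mathbf 1_{|Y|\le2K\sqrt d}\ge1/2$, then $\mathbb P(\Phi(y)\ge c\sqrt d)\ge c$.

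*Proof.* Constants in this proof do not depend on $\kappa$, which is taken small. Let $g=D^{-r}y$, so that $\|g\|_\infty\le n^{r-1}\|y\|_*$. Define $w\in\mathbb R^n$ and $\operatorname{osc}(y)$ by
$$\langle w,y\rangle=\frac{d^{1-r}}{2^{r+2}}\sum_{p=0}^{r+1}(-1)^{r+1-p}\binom{r+1}{p}g(pd),\qquad
\operatorname{osc}(y)=\max_p\max_{t\in W_p}\Big|\sum_{pd<i\le t}y_i\Big|.$$

Fix $P$ and let $M=\max_p|(g+P)(pd)|$. A difference of order $r+1$ annihilates $P$, so $M\ge2d^{r-1}|\langle w,y\rangle|$. For $t\in W_p$, Lagrange interpolation gives
$$|P(t)-P(pd)|\le C\kappa\max_{p'}|P(p'd)|\le C\kappa(M+\|g\|_\infty).$$
Also, $|g(t)-g(pd)|$ is at most $\operatorname{osc}(y)$ if $r=1$, and at most $\kappa d\,n^{r-2}\|y\|_*$ if $r\ge2$. Choose the window and sign at which $M$ is attained. For $C\kappa\le1/2$ we obtain
$$\Phi(y)\ge|\langle w,y\rangle|-C\kappa\|y\|_*-\operatorname{osc}(y). \tag{5}$$
In particular, $\Phi$ is finite and $\Phi(0)=0$. The definition now gives (i), and also $\Phi(zy)=|z|\Phi(y)$ for real $z$.

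Let $I=\{i: rd+d/4<i\le rd+\lceil d/2\rceil\}$, so $|I|\ge d/4$. For $i\in I$, only the term $p=r+1$ contributes to $w_i$, and (1) gives
$$w_i\ge c_0:=2^{-2r-1}/(r-1)!.$$
Moreover, $\operatorname{osc}(e_i)=0$. Hence $\Phi(e_i)\ge c_0/2$ when $\kappa$ is small.

(ii) Put $\beta=c_0/(4L)$ and $K=\sqrt{2(r+2)}/\beta$. For $i\in I$, let $E_i$ be the event
$$|y_i|>z,\qquad \|y-y_ie_i\|_*\le\beta z.$$
On $E_i$, all other entries have absolute value at most $2\beta z\le z$, so these events are disjoint. Independence and Kolmogorov's inequality give
$$\mathbb P(E_i)\ge\Big(1-\frac{n}{\beta^2z^2}\Big)\mathbb P(|Y|>z)\ge\tfrac12\mathbb P(|Y|>z).$$
On $E_i$, part (i) gives $\Phi(y)\ge c_0z/2-L\beta z=c_0z/4$. Summing over $I$ proves (ii).

(iii) Let $V=\sum_{i\in I}y_i^2\mathbf 1_{|y_i|\le2K\sqrt d}$. Then $\mathbb EV\ge d/8$ and
$$\mathbb EV^2\le(\mathbb EV)^2+4K^2d\,\mathbb EV\le C(\mathbb EV)^2.$$
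The Paley–Zygmund inequality gives $\mathbb E\sqrt V\ge c\sqrt d$. By symmetrization and Khintchine's inequality,
$$\mathbb E|\langle w,y\rangle|\ge c\,\mathbb E\Big(\sum_i w_i^2y_i^2\Big)^{1/2}\ge c\sqrt d.$$
Doob's inequality gives $\mathbb E\|y\|_*^2\le4n$ and $\mathbb E\operatorname{osc}(y)^2\le4\kappa n$. So (5) yields $\mathbb E\Phi(y)\ge c\sqrt d$ for small $\kappa$. Since $\mathbb E\Phi(y)^2\le4L^2n$, Paley–Zygmund proves (iii). ∎

From now on $\kappa$ and $K$ are fixed.

## 4. From one vector to all vectors

For a block $b\subset\{1,\dots,m\}$, let $y_b(h)$ be the restriction of $\operatorname{Re}(Ah)$ to $b$. Put
$$B=8\sqrt k,\qquad \mathcal H=\{h\in\mathbb C^N:h_0=0,\ \|h\|_1\le B\}.$$
Whenever $h_0=0$, the entries of $y_b(h)$ are independent and centered.

**Lemma 5.** Let $G$ be a fixed set of disjoint blocks, all of length $n$. Let $\theta>0$ and $0<\alpha\le1$, and put
$$\mu=2\log(32/\alpha),\qquad s=\left\lceil36B^2n\,\theta^{-2}\mu\min(\mu,n)\right\rceil.$$
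Suppose that
$$\alpha|G|\ge64\,s\log\big(e(1+4N/s)\big). \tag{6}$$
Then the following holds with probability at least $1-2e^{-\alpha|G|/32}$. Every $h\in\mathcal H$ with $\mathbb P(\Phi(y_b(h))\ge5L\theta)\ge\alpha$ satisfies $\Phi(y_b(h))\ge L\theta$ for at least $\alpha|G|/4$ blocks $b\in G$.

*Proof.* Every $h\in\mathcal H$ is the mean of a random vector $X$ with values in
$$\{0\}\cup\{\pm2Be_\nu,\ \pm2\mathrm iBe_\nu:\nu\ge1\}.$$
Let $\mathcal N$ be the set of averages of $s$ such values. Counting multisets gives $|\mathcal N|\le(e(1+4N/s))^s$. For $h',h''\in\mathcal N$ put
$$\chi_b(h')=\mathbf 1\{\Phi(y_b(h'))\ge3L\theta\},\qquad
\psi_b(h',h'')=\big(\|y_b(h'-h'')\|_*/\theta-1\big)_+.$$

We have $\mathbb Ee^{-\chi_b}\le e^{-\mathbb E\chi_b/2}$ and $\mathbb Ee^{\psi_b}\le\exp\mathbb E(e^{\psi_b}-1)$. By independence of the blocks and Markov's inequality, each of the bounds
$$\frac1{|G|}\sum_{b\in G}\chi_b(h')\ge\frac12\mathbb E_A\chi_b(h')-\frac\alpha{16},\qquad
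\frac1{|G|}\sum_{b\in G}\psi_b(h',h'')\le\mathbb E_A\big(e^{\psi_b(h',h'')}-1\big)+\frac\alpha{16} \tag{7}$$
fails with probability at most $e^{-\alpha|G|/16}$. By (6) and a union bound, both hold for all $h',h''\in\mathcal N$ with the stated probability.

Now fix $h$ as in the statement. Let $H'=s^{-1}\sum_{i\le s}X_i$ and $H''=s^{-1}\sum_{i\le s}X_i'$, where all $X_i,X_i'$ are independent copies of $X$, independent of $A$. We claim that
$$\mathbb E_{A,H',H''}\big(e^{\psi_b(H',H'')}-1\big)\le\alpha/16. \tag{8}$$

Let $\xi_i$ be the sum of the entries of $y_b(X_i-X_i')$, and let $S=s^{-1}\sum_i\xi_i$. Given $A$, the $\xi_i$ are independent, identically distributed and symmetric. The bound $\cosh z\le e^{z^2/2}$ and convexity give
$$\mathbb Ee^{\pm\mu S/\theta}\le\mathbb E\exp\Big(\frac{\mu^2}{2s^2\theta^2}\sum_i\xi_i^2\Big)\le\mathbb E\exp\Big(\frac{\mu^2\xi_1^2}{2s\theta^2}\Big).$$

Given $X_1,X_1'$, the variable $\xi_1$ is a sum of $n$ independent centered terms bounded by $4B$. Hence $|\xi_1|\le4Bn$, and Hoeffding's lemma gives $\mathbb E\exp(\xi_1^2/(64B^2n))\le\sqrt2$. Use the first fact if $\mu>n$ and the second if $\mu\le n$. In both cases $\mathbb Ee^{\pm\mu S/\theta}\le e^{\mu/2}$.

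Apply Doob's maximal inequality conditionally on $H',H''$, and then average. For $v\ge0$ this gives
$$\mathbb P(\psi_b(H',H'')>v)\le2e^{\mu/2-\mu(1+v)}=\frac\alpha{16}e^{-\mu v}.$$
Since $\mu\ge2$, integrating against $e^v\,dv$ proves (8).

For each fixed $A$, Lemma 4(i) and Jensen's inequality give
$$\mathbb P_{H'}\big(|\Phi(y_b(H'))-\Phi(y_b(h))|>2L\theta\big)
\le\mathbb E_{H'}\big(\|y_b(H'-h)\|_*/\theta-1\big)_+
\le\mathbb E_{H',H''}\psi_b(H',H''). \tag{9}$$
By (8) and (9), $\mathbb E_{A,H'}\chi_b(H')\ge15\alpha/16$.

Finally, let $A$ satisfy (7). By (9), the fraction of blocks with $\Phi(y_b(h))\ge L\theta$ is at least
$$\mathbb E_{H',H''}\frac1{|G|}\sum_{b\in G}\big(\chi_b(H')-\psi_b(H',H'')\big)\ge\frac{15\alpha}{32}-\frac{3\alpha}{16}\ge\frac\alpha4.\qquad∎$$

## 5. The multiscale estimate

We will choose a large constant $C_1$, and then a large $C_0$ in (4). In this section, $c$ and $C$ depend on neither. Put
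$$\lambda=\Big\lfloor\frac m{C_1\ell}\Big\rfloor\ge1,\qquad J=\max\{0,\lfloor\log_2(B/\sqrt\lambda)\rfloor\}.$$
For $0\le j\le J$, put
$$d_j=\Big\lceil\frac{\lambda}{(j+1)^5}\Big\rceil,\qquad
\gamma_j=\frac1{(j+1)^2}+\frac1{J+1},\qquad
M_j=\frac{\gamma_jm}{4^j\lambda}.$$
Let $\mathcal B_j$ be a fixed family of $\lfloor m/((r+2)d_j)\rfloor\ge cm/d_j$ disjoint blocks of scale $d_j$.

We have $J+1\le C\log(2k)$, and $4^j\lambda\le64k$ for $1\le j\le J$. Therefore $M_0\ge C_1\ell$, and $M_j\ge cC_0\log(N/\varepsilon)$ for $j\ge1$. For any prescribed $c'>0$, sufficiently large $C_1$ and $C_0$ thus give
$$\sum_{j=0}^Je^{-c'M_j}\le\varepsilon/16. \tag{10}$$
We use this twice, each time with $c'$ depending only on $r$.

Write $\mathcal Z=\{\pm1,\pm\mathrm i\}$ and $W_*=\mathbb Z\cap(m/2,m]$.

**Proposition 6.** Fix sets $G_j\subset\mathcal B_j$ with $|G_j|\ge|\mathcal B_j|/2$. With probability at least $1-\varepsilon/4$, every $h\ne0$ with $\|h\|_1\le4\sqrt k\|h\|_2$ satisfies one of the following, where $f=D^{-r}Ah$.

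(I) For some $\zeta\in\mathcal Z$, we have $\operatorname{Re}(\zeta f_t)\ge c\,m^r\|h\|_2$ for all $t\in W_*$.

(II) For some $j\le J$, at least $cM_j$ blocks of $G_j$ have a window $W$ and a $\zeta\in\mathcal Z$ such that
$$\operatorname{Re}(\zeta f_t)\ge c\,2^j\sqrt\lambda\,d_j^{\,r-1}\|h\|_2\qquad\text{for all }t\in W.$$

*Proof.* **Step 1: choosing a scale.** Let $h\in\mathcal H$ be such that $Y=\operatorname{Re}\sum_\nu a_\nu h_\nu$ has variance one. Put $z_j=2^jK\sqrt\lambda$. Then $|Y|\le B\le z_{J+1}$.

If $\mathbb EY^2\mathbf 1_{|Y|\le z_1}\ge1/2$, Lemma 4(iii) applies at scale $d_0=\lambda$. Otherwise,
$$\sum_{j=1}^J4z_j^2\,\mathbb P(|Y|>z_j)>1/2.$$
Since $\sum_{j=1}^J\gamma_j\le2$, some $j\ge1$ has $\mathbb P(|Y|>z_j)\ge\gamma_j/(16z_j^2)$. Lemma 4(ii) then applies at scale $d_j\le\lambda$.

In either case, there is a $j\le J$ such that, for $b\in\mathcal B_j$,
$$\mathbb P\big(\Phi(y_b(h))\ge5L\theta_j\big)\ge\alpha_j,\qquad
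\theta_j:=c\,2^j\sqrt\lambda,\qquad \alpha_j:=\frac{c\,\gamma_jd_j}{4^j\lambda}. \tag{11}$$

**Step 2: Lemma 5 applies at every scale.** Take $G=G_j$, $\theta=\theta_j$ and $\alpha=\alpha_j$. Then $\alpha_j|G_j|\ge cM_j$. Since $\alpha_j\ge c4^{-j}(j+1)^{-7}$, we have $\mu\le C(j+1)$.

Also, $kd_j/(4^j\lambda)\ge1/64$, so the ceiling in the definition of $s$ costs only a constant factor. Thus
$$c\,\frac{kd_j}{4^j\lambda}\le s\le C\,\frac{kd_j}{4^j\lambda}\,(j+1)\min(j+1,d_j).$$

If $d_j\ge2$, then $(j+1)^{-5}\le d_j/\lambda\le2(j+1)^{-5}$. Hence $\log(e(1+4N/s))\le C(j+1)\log(eN/k)$, and
$$s\log(e(1+4N/s))\le\frac{C\ell}{4^j(j+1)^2}\le\frac{CM_j}{C_1}.$$
If $d_j=1$, then (4) gives
$$s\log(e(1+4N/s))\le\frac{Ck(J+1)\log N}{4^j\lambda}\le CM_j\,\frac{k(J+1)^2\log N}{m}\le\frac{CM_j}{C_0}.$$

So (6) holds when $C_1$ and $C_0$ are large. By (10), the conclusion of Lemma 5 holds for all $j$ with probability at least $1-\varepsilon/8$. On this event, (11) shows that every $h$ from Step 1 has, for some $j$, at least $cM_j$ blocks $b\in G_j$ with $\Phi(y_b(h))\ge L\theta_j$.

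**Step 3: general $h$.** Let $h$ be as in the proposition, and put $\tilde h=h-h_0e_0$.

First suppose $|h_0|^2\le\|h\|_2^2/2$. For $\zeta=1$ or $\zeta=\mathrm i$, the variable $\operatorname{Re}(\zeta\sum_\nu a_\nu\tilde h_\nu)$ has standard deviation $\sigma\ge\|h\|_2/2$. Steps 1 and 2 therefore apply to $\zeta\tilde h/\sigma\in\mathcal H$.

On a block $b$, the sequence $\operatorname{Re}(\zeta f)/\sigma$ equals $D^{-r}y_b(\zeta\tilde h/\sigma)$ plus a polynomial of degree at most $r$. Indeed, by (1), the samples before the block contribute a polynomial of degree less than $r$, and $h_0$ contributes one of degree at most $r$. The definition of $\Phi$ now gives (II).

Next suppose $|h_0|^2>\|h\|_2^2/2$, and choose $\zeta\in\mathcal Z$ with $\operatorname{Re}(\zeta h_0)\ge\|h\|_2/2$. By Hoeffding's maximal inequality, with probability at least $1-\varepsilon/8$, all partial sums of all columns $\nu\ge1$ of $A$ have modulus at most $C\sqrt{m\log(N/\varepsilon)}$. This event does not depend on $h$. Since $(D^{-r}\mathbf 1)_t\ge t^r/r!$, for $t\in W_*$ we get
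$$\operatorname{Re}(\zeta f_t)\ge\Big(\frac{(m/2)^r}{2\,r!}-Cm^{r-1}\sqrt{km\log(N/\varepsilon)}\Big)\|h\|_2.$$
By (4), this gives (I). ∎

## 6. Proofs of Theorems 1 and 2

Let $h=\hat x-x$. Since $\|\hat x\|_1\le\|x\|_1$, splitting off the $k$ largest entries of $x$ gives
$$\|h\|_1\le2\sqrt k\|h\|_2+2\sigma_k(x).$$
If $\|h\|_1>4\sqrt k\|h\|_2$, then $\|h\|_2\le\sigma_k(x)/\sqrt k$ and we are done. So assume that $h\ne0$ and $\|h\|_1\le4\sqrt k\|h\|_2$.

Let $u$ be the state for the input $Ax+\tau$. Define the *slack* of a set of times $W$ by
$$\operatorname{sl}(W)=\max_{\zeta\in\mathcal Z}\ \min_{t\in W}\big(\delta/2-\operatorname{Re}(\zeta u_t)\big)\le\delta.$$
For a block $b$, let $\operatorname{sl}[b]$ be the largest slack of its windows.

Feasibility of $\hat x$ says that $\|u+f\|_\infty\le\delta/2$, where $f=D^{-r}Ah$. Hence $\min_{t\in W}\operatorname{Re}(\zeta f_t)\le\operatorname{sl}(W)$ for all $W$ and $\zeta$. On the event of Proposition 6, it follows that either
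$$\|h\|_2\le Cm^{-r}\operatorname{sl}(W_*), \tag{12}$$
or, for some $j$, at least $m_j:=\lceil cM_j\rceil\ge1$ blocks $b\in G_j$ satisfy
$$\|h\|_2\le C\lambda^{1/2-r}\,2^{-j}(j+1)^{5r-5}\operatorname{sl}[b]. \tag{13}$$
Recall that $\lambda\asymp m/\ell$.

**Proof of Theorem 1.** Take $G_j=\mathcal B_j$, and bound every slack by $\delta$ in (12) and (13). ∎

**Proof of Theorem 2(a).** The matrix $D^{-r}$ is an automorphism of the torus $(\mathbb C/\Lambda)^m$. By (2), the state $u$ is therefore uniform on $\square^m$ conditionally on $A$. In particular, $u$ is independent of $A$, and
$$\mathbb P(\operatorname{sl}(W)>v\delta)\le4e^{-v|W|}\qquad(v>0).$$
Thus $\operatorname{sl}(W_*)\le C\delta\ell/m$ with probability at least $1-\varepsilon/4$.

Let $G_j=\{b\in\mathcal B_j:\operatorname{sl}[b]\le C\delta/d_j\}$, with $C$ so large that each block belongs to $G_j$ with probability at least $3/4$. For each $j$ these events are independent, and $|\mathcal B_j|\ge cM_j$. By Hoeffding's inequality and (10), all the $G_j$ have size at least $|\mathcal B_j|/2$ with probability at least $1-\varepsilon/16$.

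Condition on such a $u$, and apply Proposition 6 to these sets. Then (12) gives $\|h\|_2\le C\delta\ell m^{-r-1}$, while (13) gives
$$\|h\|_2\le C\delta\lambda^{-r-1/2}2^{-j}(j+1)^{5r}.$$
Both bounds are at most $C\delta(\ell/m)^{r+1/2}$. ∎

**Proof of Theorem 2(b).** Constants may now depend on $\omega$. Take $G_j=\mathcal B_j$, and condition on an $A$ in the event of Proposition 6.

*One signal.* Fix $x$, $\zeta$ and $t\ge n_0$, and condition on the $\tau_i$ with $i\le t-n_0$. By (1) and (2), $\operatorname{Re}(\zeta u_t)/\delta$ is, modulo one, a constant plus a combination of $n_0$ independent uniform variables on $[-\omega/2,\omega/2]$. The coefficients are positive integers. Its Fourier coefficient at an integer $p\ne0$ therefore has modulus at most
$$(\pi\omega p)^{-2}\Big(\sup_{z\ge\omega}\Big|\frac{\sin\pi z}{\pi z}\Big|\Big)^{n_0-2}.$$
Choose $n_0=n_0(\omega)$ so that these bounds sum to at most $1/2$. The conditional density modulo one is then at least $1/2$.

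For $2/m\le v\le1/4$, call an interval of times $W$ *$v$-tight* if, for every $\zeta\in\mathcal Z$, some $t\in W$ satisfies
$$\delta/2-\operatorname{Re}(\zeta u_t)\in[v\delta,2v\delta].$$
Call a block $v$-tight if all its windows are. By testing every $n_0$th time, we see that, conditionally on the dither before $W$, the probability that $W$ is not $v$-tight is at most
$$4(1-v/2)^{\lfloor|W|/n_0\rfloor}\le Ce^{-cv|W|}.$$
So, conditionally on the dither before it, a block of scale $d$ fails to be $v$-tight with probability at most $Ce^{-cvd}$.

*A net.* The $k$-sparse vectors with $\|x\|_2\le R$ have an $\ell_1$-net of mesh $\delta m^{-r-1}$ and size at most
$$\binom Nk\big(1+2\sqrt kRm^{r+1}/\delta\big)^{2k}\le e^{C\ell'}.$$
Replacing a net point by a signal within the mesh changes each coordinate of $D^{-r}Ax$ by at most $\delta/m\le v\delta/2$. A real coordinate witnessing tightness therefore crosses no rounding threshold. Thus an interval that is $v$-tight for the net point has slack at most $3v\delta$ for the signal.

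*The union bound.* For a large constant $C_2$, put
$$v_j=\frac{C_2\,4^j(j+1)^3\ell'}{\ell\,d_j}\ge\frac2m.$$
We have $m_j\ge c\ell\,4^{-j}(j+1)^{-2}$ and $|\mathcal B_j|/m_j\le C4^j(j+1)^7$.

Suppose $v_j\le1/4$. For a fixed net point, the probability that at least $m_j$ blocks of $\mathcal B_j$ are not $v_j$-tight is at most
$$\binom{|\mathcal B_j|}{m_j}\big(Ce^{-cv_jd_j}\big)^{m_j}
\le e^{m_j(C(j+1)-cv_jd_j)}\le e^{-c'C_2(j+1)\ell'}.$$
For large $C_2$, the sum over $j$ and over the net is at most $\varepsilon/4$. If $v_j>1/4$, we use the trivial bound $\operatorname{sl}[b]\le\delta$ instead.

Hence, with probability at least $1-\varepsilon/4$, for every signal and every $j$, any $m_j$ blocks of $\mathcal B_j$ include one with $\operatorname{sl}[b]\le\delta\min(1,4v_j)$. The same argument for $W_*$, with $v=C_2\ell'/m$, gives $\operatorname{sl}(W_*)\le C\delta\ell'/m$ for all signals, with probability at least $1-\varepsilon/4$.

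*Conclusion.* Alternative (12) now implies the claimed bound. Since $v_j\le C4^j(j+1)^8\ell'/m$, alternative (13) gives
$$\|h\|_2\le C\delta\,\frac{\ell'}m\,\lambda^{1/2-r}\cdot(j+1)^{5r+3}\min\{2^{-j}m/\ell',\,2^j\}.$$
It remains to bound the expression after the dot by $CT\log^{5r+3}(2T)$. If $T=\sqrt{m/\ell'}$, this follows by treating $2^j\le T$ and $2^j>T$ separately. If $T=\sqrt{1+k\ell/m}$, it follows from $2^j\le2^J\le CT$. ∎

**Harmonic frames.** Minimality of $\|\hat x\|_1$ was used only to obtain $\|h\|_1\le4\sqrt k\|h\|_2$. For a randomly sampled harmonic frame with $k$ columns, this is automatic. Adjoin one column if needed, so that the constant column is present and $2\le N\le k+1$. Theorems 1 and 2 then hold for every feasible reconstruction in $\mathbb C^k$, with $\ell\asymp k+\log(1/\varepsilon)$. The corresponding quantity in [1] is $k\log^3(m/\varepsilon)$.

**One bit per real measurement.** Let $r=1$, $\omega=1/2$ and $\|x\|_1\le\delta/4$, so that $\|Ax+\tau\|_\infty\le\delta/2$. By induction, the greedy quantizer with alphabet $\{\pm\delta/2\pm\mathrm i\delta/2\}$, with ties rounded up, keeps its state in $\square$. It is therefore $Q$ with input and output shifted by $(1+\mathrm i)\delta/2$. A known deterministic shift of $\tau$ does not affect the proof of Theorem 2(b). So, under its hypotheses and for $m\ge k\ell$, this first-order one-bit scheme has error $O(\delta(\ell'/m)^{3/2})$ uniformly over such $k$-sparse $x$.

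## 7. Proof of Theorem 3

We construct a random sparse vector $v$ with about $\ell_0$ bits of entropy. We then show that $D^{-r}Av$ can be described to accuracy $O(\lambda^{r-1/2})$ with $O(1+m/\lambda)$ bits. In this section, $\lambda$ denotes a new parameter, a power of two.

**A random sparse vector.** Let $k'=\lfloor k/2\rfloor\ge k/3$. Choose $k'$ disjoint groups in $\{1,\dots,N-1\}$, each of size $g=\lfloor(N-1)/k'\rfloor\ge N/(2k)$. Independently in each group, choose a uniform index $\nu_i$ and an independent coefficient $\xi_i$ uniform on $[-2,-1]\cup[1,2]$. Put
$$v=k'^{-1/2}\sum_i\xi_ie_{\nu_i},$$
independently of $(A,\tau)$. Then $\|v\|_2\le2$.

Let $v'$ be an independent copy and let $0<\gamma\le1/66$. If $\|v-v'\|_2\le2\gamma$, at least half the groups satisfy $\|\xi_ie_{\nu_i}-\xi_i'e_{\nu_i'}\|_2\le3\gamma$. In one group this forces equal indices and equal signs, and it has probability at most $3\gamma/g$. Hence $\mathbb P(\|v-v'\|_2\le2\gamma)\le(12\gamma/g)^{k'/2}$. Taking a square root gives
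$$\sup_{z\in\mathbb C^N}\mathbb P(\|v-z\|_2\le\gamma)\le(12\gamma/g)^{k'/4}\le(66\gamma)^{1/4}e^{-\ell_0/12}. \tag{14}$$

**Lemma 7.** For every power of two $\lambda$, one can assign a label to each $y\in\mathbb C^m$ so that the following hold.

(i) If $y$ and $y'$ have the same label, then $\|D^{-r}(y-y')\|_\infty\le(2r+2)\lambda^{r-1/2}$.

(ii) There is a deterministic set $\mathcal L$ of at most $\exp(C\lceil m/\lambda\rceil/\eta)$ labels that contains the label of $Av$ with probability at least $1-\eta/4$.

*Proof.* Pad $y$ with zeros to length $\lambda\lceil m/\lambda\rceil$. Call a dyadic interval $(t,t']$ of length at most $\lambda$ *heavy* if
$$\max_{t<i\le t'}|y_{t+1}+\dots+y_i|>\sqrt\lambda.$$
Start from the intervals of length $\lambda$, and repeatedly bisect heavy intervals that are not singletons. This produces a partition.

Define $s(t)\in\mathbb C^r$ by $s_p(t)=\lambda^{1/2-p}(D^{-p}y)_t$, with $s(0)=0$. Let $[\,\cdot\,]$ denote coordinatewise rounding to $\mathbb Z+\mathrm i\mathbb Z$. The label of $y$ consists of the partition and the vectors $[s(t)]$ at its endpoints.

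For $n=t'-t\in[1,\lambda]$, repeated summation gives
$$s(t')=\Gamma_ns(t)+e,\qquad |e_p|\le\lambda^{-1/2}\max_{t<i\le t'}|y_{t+1}+\dots+y_i|. \tag{15}$$
Here $\Gamma_n$ is lower triangular, with entries
$$(\Gamma_n)_{pp'}=\lambda^{p'-p}\binom{n+p-p'-1}{p-p'}\in[0,1]\qquad(p'\le p).$$
For two vectors with the same label, the coordinates of $s$ differ by at most $2$ at the endpoints. Every other time lies in an interval that is heavy for neither vector. So (15) proves (i).

Define the *cost* of $y$ as
$$\lceil m/\lambda\rceil+\#\{\text{heavy intervals}\}+\|y\|_2^2/\lambda.$$
Suppose the cost is at most $U$. The bisection forest has at most $U$ leaves and $2U$ nodes, and it is determined by one bit per node.

Given the partition, the label is determined by the vectors $[s(t')]-[\Gamma_{t'-t}[s(t)]]$, one for each interval $(t,t']$. By (15), each has $\ell_1$ norm at most $C(1+|y_{t'}|^2/\lambda)$. Together they form an integer vector with at most $2rU$ coordinates and $\ell_1$ norm at most $CU$. Hence the vectors of cost at most $U$ have at most $e^{CU}$ different labels.

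Now take $y=Av$. Given $v$, its entries are independent and centered. The random signs in $v$ give $\mathbb E|y_1|^4\le48$. By Doob's $L^4$ inequality, an interval of length $n$ is therefore heavy with probability at most $Cn^2/\lambda^2$. There are $\lceil m/\lambda\rceil\lambda/n$ dyadic intervals of that length, and $\mathbb E\|y\|_2^2\le4m$. Summing over dyadic $n\le\lambda$ shows that the expected cost is at most $C\lceil m/\lambda\rceil$. Markov's inequality proves (ii). ∎

**Choice of parameters.** For $0<\beta\le1/4$, let $\lambda\ge4$ be the power of two in $[m/(\beta\ell_0),\,2m/(\beta\ell_0))$. Then
$$|\mathcal L|\,2^{16m/(\eta\lambda)}\le\exp\big(C(1+\beta\ell_0)/\eta\big).$$
Choose $\beta$ with $C\beta/\eta\le1/12$. By (14), we can then choose $\gamma=\gamma(r,\eta)>0$ so that
$$|\mathcal L|\,2^{16m/(\eta\lambda)}\,\sup_z\mathbb P(\|v-z\|_2\le\gamma)\le\eta/2. \tag{16}$$

**Proof of Theorem 3(a).** By Markov's inequality, with probability at least $1-\eta$ over $A$, the label of $Av$ lies in $\mathcal L$ with conditional probability at least $1/2$. For such an $A$, some label has conditional probability at least $1/(2|\mathcal L|)$. By (16), two possible values $v,v'$ with this label satisfy $\|v-v'\|_2>\gamma$. Put
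$$x=\frac{\delta\,(v-v')}{4(2r+2)\lambda^{r-1/2}}.$$
This vector is $k$-sparse and has norm at least $c\delta(\ell_0/m)^{r-1/2}$. Lemma 7(i) gives $\|D^{-r}Ax\|_\infty\le\delta/4$, so $Q(\pm Ax)=0$ by (2). Scaling $x$ down gives the exact norm claimed. ∎

**Proof of Theorem 3(b).** Let $\xi$ be uniform on $\square$ and independent of everything else. Put
$$x=\xi e_0+\rho v,\qquad \rho=\frac{\delta}{(2r+2)\lambda^{r+1/2}}.$$
Then $x$ is $k$-sparse and $\|x\|_2\le\delta/\sqrt2+2\rho\le\delta$.

For every label $\mathfrak a$, fix a vector $y_{\mathfrak a}$ with that label, and let
$$z_{\mathfrak a}=D^{-r}(\xi\mathbf 1+\rho y_{\mathfrak a}+\tau).$$
Let $n_{\mathfrak a}$ be the number of its $2m$ real coordinates within $\delta/\lambda$ of the rounding thresholds $\delta(\mathbb Z+\frac12)$.

The entries of $D^{-r}\mathbf 1$ are positive integers. So, conditionally on $(A,\tau,v)$, each real coordinate of $z_{\mathfrak a}$ is uniform modulo $\delta$, and $n_{\mathfrak a}$ has mean $4m/\lambda$. With probability at least $1-\eta/2$, the label $\mathfrak a$ of $Av$ therefore satisfies
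$$\mathfrak a\in\mathcal L,\qquad n_{\mathfrak a}\le16m/(\eta\lambda). \tag{17}$$

By Lemma 7(i), $\|D^{-r}(Ax+\tau)-z_{\mathfrak a}\|_\infty\le\delta/\lambda$. The rounding of $D^{-r}(Ax+\tau)$ thus agrees with that of $z_{\mathfrak a}$ outside those $n_{\mathfrak a}$ coordinates. In each of them it has at most two possible values. By (2), on the event (17) the output $q$ belongs to a set that depends only on $(\xi,\tau)$ and has at most $|\mathcal L|\,2^{16m/(\eta\lambda)}$ elements.

Condition on $(A,\tau,\xi)$ and on any internal randomness of the estimator. This leaves the law of $v$ unchanged. Each element of the set above yields one estimate $\tilde x$. That estimate is within $\rho\gamma$ of $x$ only if $v$ lies in one fixed ball of radius $\gamma$. By (16),
$$\mathbb P(\|\tilde x-x\|_2\le\rho\gamma)\le\eta/2+\eta/2=\eta.$$
Finally, $\rho\gamma\ge c\delta(\ell_0/m)^{r+1/2}$. ∎
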